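\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ev}{\mathrm{ev}}

\begin{document}

\title[Smoothing multiple covers of rational curves]{Smoothing multiple covers of rational curves in non-convex varieties}
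\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth complex projective variety and let $L\subset X$ be a rational curve with $-K_X\cdot L\geq 2$. We prove that a genus zero multiple cover of $L$ is a limit of birational maps from $\PP^1$ if and only if the normal bundle of $L$ is not trivial. Neither $X$, nor $L$, nor the cover is assumed to be general or unobstructed, and the bound on the degree is sharp. As an application, we show that the main component of the Kontsevich space of any smooth cubic threefold is Cohen--Macaulay in every degree $d\geq2$ and is not normal for $d\geq 3$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Smoothable stable maps}
Let $X$ be a smooth complex projective variety of dimension $n$, and let $\cM(X)$ be the Kontsevich stack of unpointed genus zero stable maps to $X$. We use the following terms.
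\begin{itemize}
\item A \emph{rational curve} is a morphism $g:\PP^1\to X$ that is birational onto its image. Rational curves form an open substack of $\cM(X)$. Its reduced closure is denoted by $\bM(X)$, and the points of $\bM(X)$ are called \emph{smoothable}.
\item A \emph{$d$-fold cover} of $g$ is a stable map $g\circ h$, where $h:C\to\PP^1$ is a genus zero stable map of degree $d$. It is a \emph{multiple cover} if $d\geq2$.
\item The \emph{anticanonical degree} of a map $f$ is $\delta(f)=\deg f^*T_X$. A non-constant map $f:\PP^1\to X$ is \emph{free} if $f^*T_X$ is globally generated.
\item A rational curve $g$ has \emph{trivial normal bundle} if $g^*T_X\cong\cO(2)\oplus\cO^{\oplus(n-1)}$. Equivalently, $g$ is free and $\delta(g)=2$.
\end{itemize}

The smoothing problem asks which stable maps lie in $\bM(X)$. If $X$ is convex, for instance homogeneous, then $\cM(X)$ is smooth (\cite{FP97}) and the problem reduces to a count of dimensions. The same is true on any $X$ for maps whose components are free (\cite[II.3 and II.7]{Kol96}).

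For many non-convex Fano varieties, the irreducible components of $\cM(X)$ have been classified (\cite{HRS04, Cas04, CS09, RY19, Tse17, LT19, BLRT22}). In index two, the multiple covers of lines form a component of their own. These classifications decide whether a \emph{general} member of a component is smoothable, but they do not say where the components meet. Every map in such an intersection is obstructed. The closest earlier result that we know is due to Chung (\cite[Proposition 4.1]{Chu19}): on the quintic del Pezzo threefold $V_5$, a triple cover of a line is smoothable exactly when the line is not free.

In this paper we solve the smoothing problem for covers of every degree, of every rational curve with $\delta\geq2$, in every smooth projective variety.

\subsection{Results}
For $z\in\PP^1$, let $\ev_z:\Hom(\PP^1,X)\to X$ be the evaluation at $z$. Adapting a term from \cite{RY19}, we say that $g$ is \emph{level at $z$} if the fiber of $\ev_z$ through $g$ has the expected dimension $\delta(g)$ at $g$. Free curves are level at every point.

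\begin{theorem}\label{mainthm}
Let $g$ be a rational curve in $X$ with $\delta(g)\geq 2$, and let $d\geq2$.
\begin{enumerate}
\item If $g$ has trivial normal bundle, then no $d$-fold cover of $g$ is smoothable.
\item Otherwise, every $d$-fold cover of $g$ is smoothable.
\item In case (2), if $g$ is level at one point, then every $d$-fold cover of $g$ is a limit of free rational curves.
\end{enumerate}
\end{theorem}

Thus the answer depends neither on the cover nor on the higher order neighborhoods of the curve. This fails for $\delta(g)=1$ (Example \ref{sharp}), and we give no criterion for $\delta(g)\leq1$. On a Fano manifold of index at least two, the theorem applies to all rational curves.

The criterion extends to stable maps with reducible image.

\begin{corollary}\label{trees}
Let $f:C\to X$ be a genus zero stable map. On each non-contracted component $C_i$, write $f|_{C_i}=g_i\circ h_i$ with $g_i$ a rational curve. Assume that $\delta(g_i)\geq2$ and that $g_i$ is level at $h_i(q)$ for every node $q\in C_i$. Then $f$ is smoothable if and only if it is not a multiple cover of a rational curve with trivial normal bundle.
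\end{corollary}

Now let $X\subset\PP^r$ satisfy $\omega_X\cong\cO_X(-2)$, and fix $d\geq2$. We write $\cM(X,d)$ and $\bM(X,d)$ for the parts of degree $d$ with respect to $\cO_X(1)$. Let $F$ be the Hilbert scheme of lines in $X$, and let $\Theta\subset F$ be the locus of non-free lines. Let $\cN\subset\cM(X,d)$ be the locus of $d$-fold covers of lines, and $\cN_\Theta$ its part over $\Theta$. Consider the following conditions.
\begin{enumerate}
\item[(I)] $F$ is smooth of pure dimension $n-1$.
\item[(II)] Free maps from $\PP^1$ are dense in $\cM(X,d)$.
\end{enumerate}

\begin{theorem}\label{singthm}
Assume (I) and (II). Then,
\begin{enumerate}
\item $\cM(X,d)=\bM(X,d)\cup\cN$, and $\bM(X,d)\cap\cN=\cN_\Theta$ as sets.
\item $\bM(X,d)$ is Cohen--Macaulay.
\item If $d\geq3$ and $\Theta\neq\emptyset$, then $\bM(X,d)$ is singular along the divisor $\cN_\Theta$, and so it is not normal.
\item Suppose that a component of $\Theta$ contains a line $L$ such that, for some $x\in L$, the scheme of lines through $x$ has length two at $[L]$. Then $\bM(X,d)$ has exactly $2^{d-1}-1$ analytic branches at a general point of $\cN_\Theta$ over this component, and they are smooth.
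\end{enumerate}
\end{theorem}

For every smooth del Pezzo threefold of degree $3$, $4$ or $5$, conditions (I) and (II) hold for all $d\geq2$ and $\Theta\neq\emptyset$ (Proposition \ref{delpezzo}). For $X=V_5$, item (1) answers \cite[Question 4.5]{Chu19}.

The essential case of Theorem \ref{mainthm} is that of a level non-free curve with $\delta(g)=2$. As in the proof of \cite[Proposition 4.1]{Chu19}, we use that a space of maps of the expected dimension is a local complete intersection. Such a space has no embedded points. So if it is generically reduced, a tangent vector that is not tangent to the locus of covers forces another component to exist. On an arbitrary $X$, however, the dimension of $\cM(X)$ is unknown. We bound it near a general cover by degenerating the cover to $d$ copies of $g$ through one point, where the deformation space becomes a fiber product.

\subsection{Contents of the paper}
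Section \ref{sec:prelim} collects facts from deformation theory and treats curves that move in large families. Section \ref{sec:level} treats level non-free curves of anticanonical degree two. Theorem \ref{mainthm} and Corollary \ref{trees} are proved in Section \ref{sec:proof}, and Theorem \ref{singthm} in Section \ref{sec:sing}.

\begin{notation}
\begin{itemize}
\item $\cM(\PP^1,d)$ is the stack of genus zero stable maps of degree $d$ to $\PP^1$. It is smooth and irreducible of dimension $2d-2$, and maps with smooth domain are dense in it (\cite{FP97}).
\item Local properties of a stack are those of an \'etale chart.
\item A family of maps \emph{sweeps out} the closure of the union of their images.
\end{itemize}
\end{notation}

\section{Preliminaries}\label{sec:prelim}

\subsection{Deformation theory of morphisms and stable maps}
We recall some standard facts.

\begin{proposition}[{\cite[I.2, II.1.7, II.3.5, II.3.10]{Kol96}}]\label{hom}
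\
\begin{enumerate}
\item Let $\cC\to V$ be a projective family of nodal genus zero curves over a smooth variety, and let $w:C_v\to X$ be a morphism. Formally at $w$, the scheme $\Hom_V(\cC,X\times V)$ is cut out by $h^1(w^*T_X)$ equations in a smooth $V$-scheme of relative dimension $h^0(w^*T_X)$. The difference of these two numbers is $\chi(w^*T_X)=n+\delta(w)$. The tangent space of $\Hom(C_v,X)$ at $w$ is $\rH^0(w^*T_X)$.
\item At a free map $w$, the scheme $\Hom(\PP^1,X)$ is smooth of dimension $n+\delta(w)$, and every $\ev_z$ is smooth.
\item If an irreducible family of non-constant maps $\PP^1\to X$ sweeps out $X$, then its general member is free.
\end{enumerate}
\end{proposition}

A free map $w$ has $\delta(w)\geq2$, because $T_{\PP^1}$ is a subsheaf of $w^*T_X$. For a finite map $k:\PP^1\to\PP^1$, the composite $w\circ k$ is free if and only if $w$ is free.

\begin{proposition}[{\cite{FP97, HRS04}, \cite[II.7.6]{Kol96}}]\label{stable}
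Every component of $\cM(X)$ through $f$ has dimension at least $n-3+\delta(f)$. If equality holds for all of them, then $\cM(X)$ is a local complete intersection at $f$. If every non-contracted component of $f$ is free, then $\cM(X)$ is smooth of this dimension at $f$, and a general deformation of $f$ is a free map from $\PP^1$.
\end{proposition}

\begin{lemma}\label{flat}
If $g$ is level at $z$, then $\ev_z$ is flat at $g$. In particular, every component of $\Hom(\PP^1,X)$ through $g$ sweeps out $X$.
\end{lemma}
\begin{proof}
The dimension of $\Hom(\PP^1,X)$ at $g$ is at most $n+\delta(g)$. By Proposition \ref{hom}(1), this scheme is a local complete intersection of dimension $n+\delta(g)$ at $g$. A morphism from a Cohen--Macaulay scheme to a smooth one is flat where its fiber has the expected dimension.
\end{proof}

\subsection{Non-free curves of anticanonical degree two}

\begin{lemma}\label{det}
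Every irreducible component of the locus of non-free maps $u\in\Hom(\PP^1,X)$ with $\delta(u)=2$ has dimension at least $n+1$.
\end{lemma}
\begin{proof}
A map $u$ is non-free if and only if $\rH^1(u^*T_X(-1))\neq0$, and $\chi(u^*T_X(-1))=2$. Locally on $\Hom(\PP^1,X)$, the cohomology of $u^*T_X(-1)$ is computed, compatibly with base change, by a map $K^0\to K^1$ of vector bundles of ranks $k+2$ and $k$.

The differential of $u$ embeds the two-dimensional space $\rH^0(T_{\PP^1}(-1))$ into $\rH^0(u^*T_X(-1))$ for every $u$. This gives a rank two subbundle of $K^0$ that maps to zero. Dividing by it, we get a square matrix whose determinant vanishes exactly at the non-free maps. Since every component of $\Hom(\PP^1,X)$ with $\delta=2$ has dimension at least $n+2$, the claim follows.
\end{proof}

\subsection{Covers of curves in large families}
The next lemma is the usual dimension count for covers of free curves (cf. \cite[II.3.14]{Kol96} and \cite{LT19}), carried out on a resolution of the locus swept out.

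\begin{lemma}\label{large}
Let $\cH\subset\Hom(\PP^1,X)$ be an irreducible closed subvariety whose general member is a rational curve, and let $Z$ be the variety that it sweeps out. If $\dim\cH\geq\dim Z+3$, then $g\circ h$ is smoothable for all $g\in\cH$ and $h\in\cM(\PP^1,d)$. If moreover $Z=X$, then $g\circ h$ is a limit of free rational curves.
\end{lemma}
\begin{proof}
Both conclusions are closed conditions on $(g,h)$. So we may assume that $g$ is general and that $h$ has domain $\PP^1$.

Let $\widetilde Z\to Z$ be a projective resolution, with $\widetilde Z=X$ if $Z=X$. A dense open subset of $\cH$ lifts to a family of the same dimension that sweeps out $\widetilde Z$. By Proposition \ref{hom}, the lift $\tilde g$ of $g$ is free, and its anticanonical degree $\delta$ in $\widetilde Z$ satisfies $\dim Z+\delta\geq\dim\cH$. Hence $\delta\geq3$.

The map $\tilde g\circ h$ is free, so it lies on a unique component of $\Hom(\PP^1,\widetilde Z)$, of dimension $\dim Z+d\delta$. Write a general member of this component as $w=u\circ k$, where $u$ is a rational curve and $\deg k=m$. The length of the fiber $w^{-1}(w(z))$ is upper semicontinuous in $(w,z)$, and it equals $d$ for $w=\tilde g\circ h$ and general $z$. Therefore $m\leq d$.

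The curve $u$ is free of anticanonical degree $d\delta/m$. Counting pairs $(u,k)$ modulo $\mathrm{PGL}_2$, we obtain
\[
\dim Z+d\delta\leq\dim Z+\frac{d\delta}{m}+2m-2,
\qquad\text{that is,}\qquad
(m-1)\Big(\frac{d\delta}{m}-2\Big)\leq0 .
\]
Since $d\delta/m\geq3$, we get $m=1$. A general $w$ meets the open set on which $\widetilde Z\to Z$ is an isomorphism, so it gives a rational curve in $X$. This curve is free if $Z=X$.
\end{proof}

\section{Covers of a level non-free curve}\label{sec:level}
This section is devoted to the following case of Theorem \ref{mainthm}.

\begin{proposition}\label{mainprop}
Let $g$ be a non-free rational curve with $\delta(g)=2$ that is level at some point. Then, for $d\geq2$, every $d$-fold cover of $g$ is a limit of free rational curves.
\end{proposition}

\subsection{Rigidified covers}\label{sec:rigid}
We rigidify maps by means of divisors, as in \cite{FP97}. Choose the coordinate on $\PP^1$ so that $g$ is level at $1$ and the points $0,\infty$ are general. Then $g$ is an immersion at $0$ and $\infty$, and
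\[
g^{-1}(g(0))=\{0\},\qquad g^{-1}(g(\infty))=\{\infty\}.
\]
Choose effective divisors $A,B\subset X$ that do not contain $g(\PP^1)$, such that $g^*A$ has multiplicity one at $0$ and $g^*B$ has multiplicity one at $\infty$. Define the closed subscheme
\[
\cU=\{u\in\Hom(\PP^1,X)\mid \delta(u)=2,\ u(0)\in A,\ u(\infty)\in B\}.
\]

\begin{lemma}\label{slice}
The morphism $\ev_1:\cU\to X$ is quasi-finite at $g$.
\end{lemma}
\begin{proof}
Suppose that its fiber contains an irreducible curve $\Gamma$ through $g$. Let $G$ be the two-dimensional group of automorphisms of $\PP^1$ that fix $1$. Consider
\[
G\times\Gamma\longrightarrow\Hom(\PP^1,X),\qquad(\gamma,u)\mapsto u\circ\gamma .
\]
Its fiber over $g$ is finite and non-empty, because $g^{-1}(A)$ and $g^{-1}(B)$ are finite. So its image is irreducible of dimension three. The image contains $g$ and lies in a fiber of $\ev_1$, which is impossible because $g$ is level at $1$.
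\end{proof}

Denote the marked points of $\overline{M}_{0,2d+1}$ by $p,a_1,\dots,a_d,b_1,\dots,b_d$. Let $V\subset\overline{M}_{0,2d+1}$ be the open subset where $\sum a_i-\sum b_i$ has degree zero on every component. It is smooth and irreducible, and it contains $M_{0,2d+1}$.

On the universal curve $\cC\to V$, the line bundle $\cO(\sum a_i-\sum b_i)$ is trivial on each fiber and is trivialized along $p$. Hence there is a unique morphism $\cC\to\PP^1$ whose restriction $h_v:C_v\to\PP^1$ satisfies
\[
h_v^*(0)=\sum a_i,\qquad h_v^*(\infty)=\sum b_i,\qquad h_v(p)=1 .
\]
For general $v$, the map $h_v$ is a general point of $\cM(\PP^1,d)$.

Let $\cW\subset\Hom_V(\cC,X\times V)$ be the closed subscheme of maps $w:C_v\to X$ with
\[
\delta(w)=2d,\qquad w(a_i)\in A,\qquad w(b_i)\in B\qquad(1\leq i\leq d),
\]
and let $\cW_v$ be its fiber over $v$. We have morphisms
\[
\sigma:\cU\times V\to\cW,\quad (u,v)\mapsto u\circ h_v,
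\qquad
\Phi:\cW\to X\times V,\quad w\mapsto(w(p),v).
\]
The $2d$ incidence conditions are one equation each. By Proposition \ref{hom}(1), formally at each point and for some $k$,
\begin{equation}\label{count}
\cW\text{ is cut out by $k$ equations in a smooth $V$-scheme of relative dimension }n+k.
\end{equation}

\subsection{Degeneration to a star}\label{sec:star}
Let $v_0\in V$ be a curve with components $C_0,C_1,\dots,C_d$ of the following shape. The central component $C_0$ carries $p$. For $i\geq1$, the component $C_i$ meets $C_0$ and carries $a_i$ and $b_i$. This curve is stable because $d\geq2$. The map $h_{v_0}$ contracts $C_0$ to $1$ and identifies each other component with $\PP^1$.

Any deformation of a constant map from $C_0$ is constant. Therefore, near $\sigma(g,v_0)$,
\begin{equation}\label{star}
\cW_{v_0}\cong\cU\times_X\cdots\times_X\cU\qquad(d\text{ factors}),
\end{equation}
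where the products are formed with $\ev_1$. Descriptions of boundary strata as fiber products are also the basis of the dimension estimates in \cite{HRS04}.

\begin{lemma}\label{lci}
For general $v\in V$, the scheme $\cW_v$ is a local complete intersection of dimension $n$ at $g\circ h_v$. The general member of each component of $\cW_v$ through $g\circ h_v$ is free.
\end{lemma}
\begin{proof}
By \eqref{star} and Lemma \ref{slice}, the morphism $\Phi$ is quasi-finite at $\sigma(g,v_0)$. This is an open condition and $V$ is irreducible. So $\Phi$ is quasi-finite at $\sigma(g,v)$ for general $v$. Thus the evaluation $\cW_v\to X$ at $p$ is quasi-finite at $g\circ h_v$, and $\cW_v$ has dimension at most $n$ there.

By \eqref{count}, the scheme $\cW_v$ is a local complete intersection of pure dimension $n$ at that point. Each component through it therefore dominates $X$, and Proposition \ref{hom}(3) applies.
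\end{proof}

\subsection{Tangent spaces along the covers}

\begin{lemma}\label{tangent}
Assume that $C_v$ is smooth. Then $\sigma_v=\sigma(-,v):\cU\to\cW_v$ is a closed immersion, and for all $u\in\cU$ near $g$,
\[
\dim T_{u\circ h_v}\cW_v=\dim T_u\cU+(d-1)\,h^1(u^*T_X(-1)).
\]
If $u$ is free, this dimension is $n$.
\end{lemma}
\begin{proof}
Write $h=h_v$. By faithfully flat descent, $\sigma_v$ identifies $\cU$ with the closed subscheme of maps whose two pull-backs to $C_v\times_{\PP^1}C_v$ agree.

For $u$ near $g$, the map $u$ is transverse to $A$ at $0$ and to $B$ at $\infty$. The space $T_{u\circ h}\cW_v$ consists of the sections of $h^*u^*T_X$ that are tangent to $A$ at the $a_i$ and to $B$ at the $b_i$. These $2d$ conditions are independent, because they are already independent on the sections of the subsheaf $h^*T_{\PP^1}\cong\cO(2d)$. For the same reason, $\dim T_u\cU=h^0(u^*T_X)-2$.

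The bundle $h_*\cO_{C_v}$ has rank $d$, with $h^0=1$ and $h^1=0$. So it is $\cO\oplus\cO(-1)^{\oplus(d-1)}$. By the projection formula,
\[
\begin{split}
\dim T_{u\circ h}\cW_v&=h^0(u^*T_X)+(d-1)\,h^0(u^*T_X(-1))-2d\\
&=\dim T_u\cU+(d-1)\big(h^0(u^*T_X(-1))-2\big).
\end{split}
\]
The formula follows from $\chi(u^*T_X(-1))=2$. If $u$ is free, then $h^0(u^*T_X)=n+2$ and $h^1(u^*T_X(-1))=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{mainprop}]
The conclusion is a closed condition on the cover, and $\cM(\PP^1,d)$ is irreducible. So it suffices to treat $f=g\circ h$, where $h=h_v$ for a general $v\in V$.

We first show that some component of $\cW_v$ through $f$ is not contained in $\sigma_v(\cU)$. Suppose otherwise. By Lemma \ref{lci}, the general point of each component through $f$ is then of the form $u\circ h$ with $u$ free. By Lemma \ref{tangent}, it is a smooth point of $\cW_v$. A generically reduced local complete intersection is reduced. Hence $\cW_v=\sigma_v(\cU)$ as schemes near $f$, and $\dim T_f\cW_v=\dim T_g\cU$. This contradicts Lemma \ref{tangent}, because $d\geq2$ and $g$ is not free.

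Consequently there are free maps $w_j\in\cW_v\setminus\sigma_v(\cU)$ that converge to $f$. Write $w_j=u_j\circ k_j$, where $u_j$ is a free rational curve. We claim that $\delta(u_j)\geq3$ for large $j$.

If not, after passing to a subsequence we have $\delta(u_j)=2$, and so $\deg k_j=d$. Let $\Delta\subset C_v$ be a union of small disjoint discs around the $a_i$, such that $f^*A$ restricts to $\sum a_i$ on the closure of $\Delta$. For large $j$, the divisor $w_j^*A$ has degree $d$ on $\Delta$ by Rouch\'e's theorem. It contains every $a_i$, so
\[
(w_j^*A)|_\Delta=\sum a_i .
\]
Since $f^{-1}(f(a_1))=\{a_1,\dots,a_d\}$, compactness gives $w_j^{-1}(w_j(a_1))\subset\Delta$ for large $j$. Thus the fiber of $k_j$ through $a_1$ is a divisor of degree $d$, supported in $\Delta$ and contained in $w_j^*A$. It must be $\sum a_i$. In the same way, $\sum b_i$ is a fiber of $k_j$. It follows that $k_j$ and $h$ differ by an automorphism of the target $\PP^1$. Then $w_j\in\sigma_v(\cU)$, a contradiction. This proves the claim.

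The component of $\Hom(\PP^1,X)$ through $u_j$ now has dimension at least $n+3$ and sweeps out $X$. By Lemma \ref{large}, each $w_j$ is a limit of free rational curves. Hence so is $f$.
\end{proof}

\section{The smoothing criterion}\label{sec:proof}

\subsection{The proof of Theorem \ref{mainthm}}
A curve that is not level will be handled by deforming it inside the non-free locus.

\begin{proof}[Proof of Theorem \ref{mainthm}]
(1) Let $f$ be a $d$-fold cover of $g$. All of its non-contracted components are free. By Proposition \ref{stable}, it lies on a unique component of $\cM(X)$, of dimension $n-3+2d$. The $d$-fold covers of the deformations of $g$ form an irreducible family through $f$, of the same dimension $(n-1)+(2d-2)$. So they are dense in that component, and the component contains no rational curve.

(3) If $\delta(g)=2$, this is Proposition \ref{mainprop}. If $\delta(g)\geq3$, a component of $\Hom(\PP^1,X)$ through $g$ has dimension at least $n+3$, and it sweeps out $X$ by Lemma \ref{flat}. So Lemma \ref{large} applies with $Z=X$.

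(2) If $\delta(g)\geq3$, we apply Lemma \ref{large} to any component of $\Hom(\PP^1,X)$ through $g$. So assume that $\delta(g)=2$ and that $g$ is not free.

Let $\cD$ be an irreducible component of the non-free locus through $g$, and let $Z$ be the variety that it sweeps out. The general member of $\cD$ is a rational curve. By Lemma \ref{det} and Proposition \ref{hom}(3),
\[
\dim\cD\geq n+1,\qquad\dim Z\leq n-1 .
\]
If either inequality is strict, then $\dim\cD\geq\dim Z+3$ and Lemma \ref{large} applies.

Suppose that both are equalities. Since $\cD$ is invariant under $\mathrm{PGL}_2$, the morphism $\ev_1:\cD\to Z$ is dominant. Let $g'\in\cD$ be general. Then $g'$ lies on no other component of the non-free locus, and the fiber of $\ev_1|_{\cD}$ has dimension two at $g'$.

We check that $g'$ is level at $1$. Let $\Gamma$ be a component through $g'$ of the fiber of $\ev_1$ on all of $\Hom(\PP^1,X)$. If $\Gamma$ contains a free map, then $\dim\Gamma=2$ by Proposition \ref{hom}(2). Otherwise $\Gamma\subset\cD$, and so $\dim\Gamma\leq2$.

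By Proposition \ref{mainprop}, the cover $g'\circ h$ is smoothable for every $h\in\cM(\PP^1,d)$. Letting $g'$ tend to $g$ in $\cD$, we find that $g\circ h$ is smoothable.
\end{proof}

\subsection{Stable maps with reducible image}

\begin{proof}[Proof of Corollary \ref{trees}]
By Theorem \ref{mainthm}, the statement holds if $f$ is a cover of a single rational curve. Suppose that it is not. Then $C$ is reducible, and we must show that $f$ is smoothable.

We first deform $f$ by the flatness argument of \cite{HRS04}. For a non-contracted component $C_i$, Lemma \ref{flat} gives a neighborhood $H_i$ of $g_i$ in $\Hom(\PP^1,X)$ on which $\ev_{h_i(q)}$ is flat for all nodes $q\in C_i$. Free maps are dense in $H_i$ by Proposition \ref{hom}(3). For a contracted component, put $H_i=X$.

Let $T\subset\prod H_i$ be the subscheme of tuples that agree at the nodes. The dual graph of $C$ is a tree, so each projection $T\to H_i$ is a composite of base changes of flat maps. In particular it is open. Therefore $f$ is a limit of stable maps whose non-contracted components are all free.

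By Proposition \ref{stable}, the map $f$ lies on a component of $\cM(X)$ whose general member is $u\circ k$, with $u$ a free rational curve and $k:\PP^1\to\PP^1$. If $\deg k=1$ or $\delta(u)\geq3$, then $u\circ k$ is smoothable by Theorem \ref{mainthm}, and so is $f$.

It remains to exclude $\delta(u)=2$. In that case we take a stable limit of $u$, and then a stable limit of $k$. This shows that $f$ is the stabilization of $u_0\circ k_0$, where $u_0$ is a stable map with $\delta(u_0)=2$ and $k_0$ is a stable map onto the domain of $u_0$. Each non-contracted component of $u_0$ maps onto one of the curves $g_i(\PP^1)$, so it has anticanonical degree at least two. Hence there is only one such component, and it is a rational curve. A leaf of an unpointed stable map cannot be contracted, so the domain of $u_0$ is irreducible. Thus $f=u_0\circ k_0$ is a cover of a single rational curve, contrary to our assumption.
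\end{proof}

\subsection{Sharpness}

\begin{example}\label{sharp}
Let $X$ be a smooth projective compactification of the smooth threefold
\[
X^\circ=\{x_0^2=sx_1^2+tx_2^2\}\subset\PP^2\times\CC^2,
\]
and let $L=\{x_0=s=t=0\}$. Then $-K_X\cdot L=1$. A stable map close to a cover of $L$ has its image in $X^\circ$, and hence in a fiber of $X^\circ\to\CC^2$. The fibers are conics, so no cover of degree $d\geq3$ is smoothable.

Projection from $(1:0:0)$ presents the smooth fibers as double covers of $L$ branched along $sx_1^2+tx_2^2=0$. Therefore a double cover of $L$ is smoothable exactly when its branch divisor lies in the pencil $\langle x_1^2,x_2^2\rangle$. So for $\delta(g)=1$, smoothability depends both on the degree of the cover and on its branch points.
\end{example}

\begin{remark}
The level hypothesis in Theorem \ref{mainthm}(3) cannot be dropped. A line in the exceptional plane of the blow-up of a smooth threefold at a point has $\delta=2$ and is not free. Its covers are smoothable, but only inside that plane.
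\end{remark}

\section{Singularities of $\bM(X,d)$ in index two}\label{sec:sing}
In this section $X\subset\PP^r$ satisfies $\omega_X\cong\cO_X(-2)$. We abbreviate $\cM=\cM(X,d)$ and $\bM=\bM(X,d)$.

\subsection{The proof of Theorem \ref{singthm}}
We regard $\cN$ as the relative stack of stable maps to the universal line over $F$. By (I), it is smooth of pure dimension $n-3+2d$.

Let $f$ be given by $h:C\to L$, where $L$ is a line with normal bundle $N$. Since $L\cong\PP^1$ is convex, \cite[Lemma 2.10]{Chu19} gives an exact sequence
\[
0\to T_h\cM(L,d)\to T_f\cM\to\rH^0(h^*N)\to0 .
\]
The tangent space $T_f\cN$ is the preimage of $\rH^0(N)\subset\rH^0(h^*N)$. In particular, the proper injective morphism $\cN\to\cM$ is a closed immersion. As in Lemma \ref{tangent}, we have $h_*\cO_C\cong\cO\oplus\cO(-1)^{\oplus(d-1)}$. Hence
\begin{equation}\label{embdim}
\dim T_f\cM=\dim\cN+(d-1)\,h^0(N(-1)).
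\end{equation}
Since $\deg N=0$, we have $h^0(N(-1))\geq1$ exactly when $[L]\in\Theta$.

\begin{proof}[Proof of Theorem \ref{singthm}]
By (II) and Proposition \ref{stable}, the stack $\cM$ is a reduced local complete intersection of pure dimension $n-3+2d$. So $\cN$ is a union of components of $\cM$. By (II), the general line in each component of $F$ is free. By Lemma \ref{det}, the locus $\Theta$ is empty or of pure codimension one in $F$.

(1) By (II), the general member of a component of $\cM$ is a rational curve or a multiple cover of one. If the component is not in $\cN$, then this curve is not a line, so it has $\delta\geq4$. By Theorem \ref{mainthm}, the component lies in $\bM$. Thus $\cM=\bM\cup\cN$. The equality $\bM\cap\cN=\cN_\Theta$ is Theorem \ref{mainthm} for lines.

(2) The reduced Gorenstein stack $\cM$ is the union of $\bM$ and $\cN$, which have no common component. In other words, $\bM$ and $\cN$ are geometrically linked. By Peskine and Szpiro (\cite[Proposition 1.3]{PS74}), a scheme that is linked in a Gorenstein scheme to a Cohen--Macaulay scheme is Cohen--Macaulay. This applies because $\cN$ is smooth.

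(3) Let $f\in\cN_\Theta$. By \eqref{embdim}, the local ring of $\cM$ at $f$ is a complete intersection of embedding codimension at least $d-1$. In a minimal embedding all the equations have order at least two, so its multiplicity is at least $2^{d-1}$. Multiplicity is additive over components, and $\cN$ is smooth. Hence $\bM$ has multiplicity at least $2^{d-1}-1\geq3$ at $f$. So $\bM$ is singular in codimension one.

(4) We use the constructions of Sections \ref{sec:rigid} and \ref{sec:star}, with $g$ a parameterization of $L$ such that $g(1)=x$. Near $g$, the scheme $\cU$ is \'etale over the universal line. By hypothesis, $\ev_1:\cU\to X$ is then a double cover of smooth germs. In suitable analytic coordinates it is
\[
(y,z)\mapsto(y^2,z),\qquad y\in\CC,\ z\in\CC^{n-1}.
\]
The locus $\{y=0\}$, where $\ev_1$ is not smooth, is the locus of non-free maps.

By \eqref{star}, the germ of $\cW_{v_0}$ at $\sigma(g,v_0)$ is
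\[
\{y_1^2=\cdots=y_d^2\}\subset\CC^d\times\CC^{n-1}.
\]
It has dimension $n$, so $\cW\to V$ is flat there by \eqref{count}. Extend the $y_i$ to functions on $\cW$, and extend $z$ by $z(w)=z(w(p))$. This embeds the germ of $\cW$ in $\CC^d\times\CC^{n-1}\times V$. By flatness, its ideal is generated by functions $s_2,\dots,s_d$ that restrict to $y_i^2-y_1^2$ over $v_0$.

The subvariety $I=\sigma(\{y=0\}\times V)$ is a graph over $\CC^{n-1}\times V$. After subtracting from the $y_i$ functions of $(z,v)$ that vanish over $v_0$, we may assume that $I=\{y_1=\cdots=y_d=0\}$. By Lemma \ref{tangent}, at each point of $I$ with smooth domain, the tangent space of $\cW_v$ has dimension at least $n+d-1$. So all the derivatives $\partial s_i/\partial y_j$ vanish on a dense subset of $I$, and hence on $I$. Therefore $s_i\in(y_1,\dots,y_d)^2$.

Blow up $I$, writing $y_i=\tau\eta_i$. Over the point $\sigma(g,v_0)$, the equations $s_i/\tau^2=0$ become
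\[
\eta_i^2=\eta_1^2\qquad(2\leq i\leq d).
\]
They have $2^{d-1}$ solutions in $\PP^{d-1}$, all simple. By the implicit function theorem, the germ of $\cW$ is the union of $2^{d-1}$ smooth branches. Each has coordinates $(y_1,z,v)$, and any two meet exactly along $I$.

At the points of $I$ with smooth domain, the forgetful morphism $\cW\to\cM$ is smooth of relative dimension one, because the maps are transverse to $A$ at the $a_i$ and to $B$ at the $b_i$. So $\cM$ has $2^{d-1}$ smooth branches at the images of these points. Exactly one branch is $\cN$, and the others lie in $\bM$. These images are Zariski dense in the component of $\cN_\Theta$ under consideration. The number of branches and their smoothness are constructible conditions, since they can be read off from the normalization. This completes the proof.
\end{proof}

\subsection{Del Pezzo threefolds}

\begin{proposition}\label{delpezzo}
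Let $X$ be a smooth cubic threefold, a smooth intersection of two quadrics in $\PP^5$, or $V_5$. Then (I) and (II) hold for all $d\geq2$, and $\Theta\neq\emptyset$. Hence $\bM(X,d)$ is Cohen--Macaulay for $d\geq2$ and is not normal for $d\geq3$.
\end{proposition}
\begin{proof}
The scheme $F$ is a smooth irreducible surface (\cite{KPS18}), which gives (I). A general point of $X$ lies on $6$, $4$ or $3$ lines, respectively, and these lines are free.

By \cite[Theorem 7.9]{LT19}, the stack $\cM$ has exactly two irreducible components, $\bM$ and $\cN$; the first two cases go back to \cite{CS09} and \cite{Cas04}. The general member of $\cN$ is free. Now attach a free line to a $(d-1)$-fold cover of another free line that meets it. This stable map is not in $\cN$, and it deforms to a free map from $\PP^1$ by Proposition \ref{stable}. So the general member of $\bM$ is free, and (II) holds.

If $\Theta$ were empty, the universal line would be a connected \'etale cover of $X$ of degree at least three. This is impossible because $X$ is simply connected.
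\end{proof}

\begin{remark}
Let $L$ be a non-free line on a smooth cubic threefold, and suppose that $3L$ is not a plane section. Then $L$ satisfies the hypothesis of Theorem \ref{singthm}(4). Indeed, by \cite[Section 6]{CG72} we may take $L=\{x_2=x_3=x_4=0\}$ and the equation
\[
x_0^2x_2+x_1^2x_3+x_0q_0+x_1q_1+c=0,
\]
where $q_0,q_1$ are quadrics and $c$ is a cubic in $x_2,x_3,x_4$. The line joining $(1:\lambda:0:0:0)$ to $(0:1:\alpha:\beta:y)$ lies on $X$ if and only if
\[
\alpha+\lambda^2\beta=0,\qquad 2\lambda\beta+q_0+\lambda q_1=0,\qquad\beta+q_1+c=0,
\]
where $q_0,q_1,c$ are evaluated at $(\alpha,\beta,y)$. Eliminating $\alpha$ and $\beta$ leaves
\[
\big(q_0(0,0,1)-\lambda q_1(0,0,1)\big)y^2+O(y^3)=0 .
\]
This scheme has length two at $y=0$ for general $\lambda$, unless $q_0(0,0,1)=q_1(0,0,1)=0$. In that case the plane $x_2=x_3=0$ cuts out $3L$.
\end{remark}

\end{document}
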